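\documentclass[11pt]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[An exact Newton identity and Macdonald operators]{An exact generalized Newton identity and the support of Macdonald operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All coefficients in the generalized Newton identity of Cai and Jing are determined by a cancellation-free formula, together with their signs and their exact support. The identity is then extended to arbitrary rank. We deduce that an entry of the first Macdonald operator in the monomial basis is nonzero exactly when the two partitions cross once, and that the $r$th operator only connects partitions which are at most $r$ crossings apart.
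\end{abstract}
\maketitle

\section{Introduction}

Newton's identity $nh_n=\sum_{i\ge1}p_ih_{n-i}$ ties the power sums to the complete symmetric functions. It is the case $c_n=n$ of the relation
\begin{equation}\label{E:hyp}
\sum_{i\ge1}R_iq_{n-i}=c_nq_n\qquad(n\ge1)
\end{equation}
between two sequences in a commutative algebra, where the $c_n$ are scalars, $q_0=1$ and $q_n=0$ for $n<0$. To a partition $\la$ of length $s$, Cai and Jing attached the sum
\begin{equation}\label{E:T}
T.q_\la=\sum_{i_1,\dots,i_s\ge1}R_{i_1+\cdots+i_s}\,q_{\la_1-i_1}\cdots q_{\la_s-i_s}.
\end{equation}
Their main theorem \cite[Theorem 3.1]{CJ} states that $T.q_\la=\sum_{\mu\ge\la}c_{\la\mu}q_\mu$ with $c_{\la\la}=(-1)^{s-1}c_{\la_s}$, and they computed the other coefficients for $s=2$. The triangularity passes to the zero mode $X_0$ of a vertex operator and yields the existence of Macdonald functions.

The closest later work is that of Cai, Jing and Zhang \cite[Section 3]{CJZ}, who expressed $c_{\la\mu}$ as an alternating sum over all sub-multisets of the parts of $\mu$. For the Macdonald operators, Macdonald's own computation \cite[VI.3]{M} gives the matrix entries as signed sums of Kostka numbers; see also \cite{LLM}. These formulas involve cancellation, and they do not show which coefficients vanish or what signs the others have.

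In this paper we determine every $c_{\la\mu}$ without cancellation. Theorem \ref{T:exact} states that
\[
T.q_\la=\sum_{p=1}^s(-1)^{p-1}\sum_\al(c_{\al_p}-c_{\al_{p+1}})\,q_{\al_1}\cdots q_{\al_s},
\]
where $\al$ has the same weight as $\la$, with $\al_j\ge\la_j$ for $j\le p$ and $0\le\al_j<\la_j$ for $j>p$, and where $\al_{s+1}=c_0=0$. Only one value of $p$ contributes to a given $q_\mu$, and the coefficient of each $c_k$ in $c_{\la\mu}$ is a product of linear factors. The support is thus governed by a relation much finer than dominance: the sequence $\mu_j-\la_j$ may change sign only once.

We then prove a Newton identity of every rank $r$ under the same hypothesis \eqref{E:hyp}. Its support is controlled by the least number $d(\la,\mu)$ of single crossings needed to pass from $\la$ to $\mu$. For Macdonald's operators $D_N^r$ it follows that the coefficient of $m_\la$ in $D_N^rm_\mu$ is divisible by $(1-q)^{d(\la,\mu)}$ and vanishes unless $d(\la,\mu)\le\min(r,N-r)$. We prove the converse for all pairs when $r=1$ or $N-1$. For the other $r$ we prove it when the parts of $\mu$ are far enough apart. This shows that no better criterion can be stated in terms of $\mu-\la$, but the converse for the remaining pairs is left open.

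Some of the tools are borrowed. Expanding the coefficients of Macdonald operators in a chamber is standard, see for instance \cite{NoS}. The form of our higher identity was suggested by the Hall--Littlewood expressions of Nazarov and Sklyanin \cite{NS}. Single crossing is a classical sufficient condition for majorization \cite{KN}, and Lemma \ref{L:cover} adapts to partitions the way Baryshnikov and Ghrist \cite{BG} count the unimodal summands of a function on the line.

Section 2 contains the combinatorics of crossings. The exact identity is proved in Section 3 and the identities of higher rank in Section 4. Section 5 applies them to the vertex operator of \cite{CJ} and to Macdonald's operators.

\section{Partitions and crossings}

We follow the notation of \cite{M}, and $\N=\{0,1,2,\dots\}$. A partition with at most $s$ parts is regarded as an element of $\N^s$. For $\al\in\N^s$ let $|\al|$ be the sum of its entries, $[\al]$ its decreasing rearrangement, and $m_i(\al)$ the number of entries equal to $i\ge0$. For $k\ge1$ let $\al'_k$ be the number of entries that are at least $k$. We put $x_+=\max(x,0)$. All intervals are intervals of integers.

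Write $\la\to\mu$, and say that $\mu$ \emph{crosses $\la$ once}, if $|\la|=|\mu|$ and there is a $p$ such that
\[
\mu_j\ge\la_j\quad(j\le p),\qquad \mu_j\le\la_j\quad(j>p).
\]
This implies $\mu\ge\la$ in the dominance order. Let $d(\la,\mu)$ be the least $r\ge0$ for which there is a chain of partitions $\la=\ka^0\to\ka^1\to\cdots\to\ka^r=\mu$. If $\mu\not\ge\la$ we put $d(\la,\mu)=\infty$.

\begin{lemma}\label{L:union}
For any partition $\nu$, we have $\la\to\mu$ if and only if $\la\cup\nu\to\mu\cup\nu$.
\end{lemma}

\begin{proof}
Let $|\la|=|\mu|$. Then $\la\to\mu$ says that each box $(i,j)$ of $\mu$ outside $\la$ and each box $(k,l)$ of $\la$ outside $\mu$ satisfy $i<k$. Two such boxes are incomparable in the product order, so $i<k$ is equivalent to $j>l$. Hence the condition depends only on the sequence $\mu'-\la'$, which does not change when common parts are added.
\end{proof}

Now fix $\mu\ge\la$, both with at most $s$ parts, and put $\sigma_k=\sum_{j\le k}(\mu_j-\la_j)$. Call an interval $B=(k,l]\subset[1,s]$ \emph{admissible} if
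\begin{equation}\label{E:adm}
\sum_{j\in K}(\mu_j-\la_j)\ge0\quad\text{whenever }[1,k]\subset K\subset[1,l].
\end{equation}
Single points are admissible, and so are subintervals of admissible intervals. Minimizing over $K$ shows that \eqref{E:adm} is equivalent to each of the two inequalities
\begin{equation}\label{E:adm2}
\sigma_k\ge\sum_{j\in B}(\la_j-\mu_j)_+,\qquad
\sigma_l\ge\sum_{j\in B}(\mu_j-\la_j)_+.
\end{equation}

\begin{lemma}\label{L:sort}
If \eqref{E:adm} holds with $\mu$ replaced by a rearrangement $\al$ of $\mu$, then $B$ is admissible.
\end{lemma}

\begin{proof}
Let $\beta=(\infty,\dots,\infty,\la_{k+1},\dots,\la_l,0,\dots,0)$, with $k$ infinite entries. The minimum over $K$ of $\sum_K(\al_j-\la_j)$ equals $\sum_j\min(\al_j,\beta_j)-\sum_{j\le l}\la_j$. Since $\beta$ is decreasing,
\[
\sum_j\min(\al_j,\beta_j)=\sum_{x\ge1}\#\{j:\al_j\ge x,\ \beta_j\ge x\}
\le\sum_{x\ge1}\min(\mu'_x,\beta'_x)=\sum_j\min(\mu_j,\beta_j).\qedhere
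\]
\end{proof}

Call $I\subset[1,s]$ a \emph{cover} if every interval disjoint from $I$ is admissible.

\begin{lemma}\label{L:cover}
The least size of a cover is $d(\la,\mu)$. It is attained by a cover $I$ with $\mu_i>\la_i$ for all $i\in I$.
\end{lemma}

\begin{proof}
Given a chain from $\la$ to $\mu$, let $I$ consist of one crossing index $p\in[1,s]$ for each step. On an interval $(k,l]$ disjoint from $I$, each difference $\ka^{n}-\ka^{n-1}$ has constant sign. Its sum over a set $K$ as in \eqref{E:adm} therefore lies between its sums over $[1,k]$ and $[1,l]$, and is nonnegative. Adding over the steps shows that $I$ is a cover.

Conversely, take a cover $I$ of least size, and among these one with the least sum of elements. Suppose $\mu_i\le\la_i$ for some $i\in I$. Choose $l\ge i$ maximal such that $(i,l]$ is disjoint from $I$. By the second inequality in \eqref{E:adm2}, $[i,l]$ is admissible. So we may replace $i$ by $i-1$, or delete it if $i=1$, and still have a cover. This contradicts the choice of $I$.

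It remains to show that a cover $I=\{i_1<\dots<i_r\}$ with $\mu_i>\la_i$ on $I$ gives $d(\la,\mu)\le r$. We use induction on $r$. If $r=0$, then \eqref{E:adm2} gives $\mu=\la$. If $r\ge1$, it gives $\mu_j\ge\la_j$ for $j\le i_1$. For $r=1$ it also gives $\mu_j\le\la_j$ for $j>i_1$, so $\la\to\mu$.

Let $r\ge2$ and $e=\sum_{i_1<j<i_2}(\la_j-\mu_j)_+$, so that $e\le\sigma_{i_1}$. Add $e$ boxes of $\mu$ to the first $i_1$ rows of $\la$, filling the rows from the top, and call the new rows $\ka_1,\dots,\ka_{i_1}$. Put $\ka_j=\min(\la_j,\mu_j)$ for $i_1<j<i_2$ and $\ka_j=\la_j$ for $j\ge i_2$. As $\la_{i_2}=\min(\la_{i_2},\mu_{i_2})$, the sequence $\ka$ is a partition, and $\la\to\ka$. We have $\ka_j\le\mu_j$ for $j\le i_2$, and the partial sums of $\ka$ and $\la$ agree from the index $i_2-1$ on. Hence $\mu\ge\ka$, and $I\setminus\{i_1\}$ is a cover of the same kind for the pair $(\ka,\mu)$.
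\end{proof}

The \emph{runs} of $I\subset[1,s]$ are the maximal intervals contained in $I$ or in its complement. Call $I$ \emph{feasible} if all its runs are admissible, that is, if both $I$ and its complement are covers.

\begin{lemma}\label{L:feasible}
A feasible set of size $r$ exists if and only if $d(\la,\mu)\le\min(r,s-r)$. In that case there is one, $I_0$, such that $|I_0\cap[1,j]|\ge|I\cap[1,j]|$ for all $j$ and all feasible $I$ of size $r$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma \ref{L:cover}. For sufficiency, note that the cover $I$ in that lemma is feasible by the first inequality in \eqref{E:adm2}. For $1\le j\le s$ let $I^j$ agree with $I$ on $[j,s]$ and contain exactly one of $i,i+1$ for each $i<j$. Every run of $I^j$ is a point or lies in a run of $I$, so $I^j$ is feasible. The set $I^{j+1}$ either equals $I^j$ or arises from it by complementation inside $[1,j]$, so their sizes differ by at most one. Since $|I^1|=d(\la,\mu)$ and $|I^s|\ge\lfloor s/2\rfloor$, all sizes from $d(\la,\mu)$ to $\lfloor s/2\rfloor$ occur. Complements give the remaining sizes.

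Put $f_I(j)=|I\cap[1,j]|$. If $I_1,I_2$ are feasible of size $r$, then $\max(f_{I_1},f_{I_2})=f_J$ for a set $J$ of size $r$. Let $(k,l]$ be a run of $J$. If it lies outside $J$, then it lies outside whichever $I_n$ attains the maximum at $k$. If it lies inside $J$, then it lies inside whichever $I_n$ attains the maximum at $l$. Thus $J$ is feasible, and repeating this construction gives $I_0$.
\end{proof}

\section{An exact form of Newton's formula}

Let $\mathcal A$ be a commutative algebra over a field $F$, and let $R_n,q_n\in\mathcal A$ and $c_n\in F$ satisfy \eqref{E:hyp}. Put $c_0=0$, and $q_\al=q_{\al_1}\cdots q_{\al_s}$ for $\al\in\mathbb Z^s$. For a partition $\la$ of length $s$ and $1\le p\le s$, define the pairwise disjoint sets
\[
\cC_p(\la)=\{\al\in\N^s:\ |\al|=|\la|,\ \ \al_j\ge\la_j\ (j\le p),\ \ \al_j<\la_j\ (j>p)\}.
\]

\begin{theorem}\label{T:exact}
With the convention $\al_{s+1}=0$, we have
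\begin{equation}\label{E:exact}
T.q_\la=\sum_{p=1}^s(-1)^{p-1}\sum_{\al\in\cC_p(\la)}(c_{\al_p}-c_{\al_{p+1}})\,q_\al .
\end{equation}
Let $c_{\la\mu}$ be the sum of the coefficients in \eqref{E:exact} of those $q_\al$ with $[\al]=\mu$.

(1) We have $c_{\la\mu}=0$ unless $\mu\in\cC_p(\la)$ for some $p$. In that case only this $p$ contributes.

(2) Let $\mu\in\cC_p(\la)$. For a nonzero part $k$ of $\mu$, let $\nu(k)\in\N^{s-1}$ be $\mu$ with one entry $k$ deleted. Put $g(k)=p$ if $k\ge\la_p$, and $g(k)=p+1$ otherwise. Then, summing over the distinct nonzero parts $k$ of $\mu$,
\begin{equation}\label{E:product}
c_{\la\mu}=\sum_k\frac{\prod_{1\le j\le s,\ j\ne g(k)}\bigl(j-1-\nu(k)'_{\la_j}\bigr)}{\prod_{i\ge0}m_i(\nu(k))!}\;c_k .
\end{equation}
Each fraction is an integer, which is either zero or has the sign $(-1)^{g(k)-1}$.

(3) If $F$ is ordered and $0<c_1<c_2<\cdots$, then $(-1)^{p-1}c_{\la\mu}>0$ for every partition $\mu\in\cC_p(\la)$.
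\end{theorem}

When the $q_n$ are algebraically independent, the $c_{\la\mu}$ are the only possible coefficients, so the theorem gives the exact support. We first record what this means for symmetric functions. For nonzero parameters $\ep_n$ in characteristic zero, define $q^\ep_n$ by $\sum_nq^\ep_nz^n=\exp\bigl(\sum_{n\ge1}p_nz^n/n\ep_n\bigr)$.

\begin{corollary}\label{C:newton}
For a partition $\la$ of length $s$, the coefficient of $q^\ep_\mu$ in
\[
\sum_{i_1,\dots,i_s\ge1}\ep_{i_1+\cdots+i_s}^{-1}\,p_{i_1+\cdots+i_s}\,q^\ep_{\la_1-i_1}\cdots q^\ep_{\la_s-i_s}
\]
is nonzero if and only if $\mu\in\cC_p(\la)$ for some $p$. It is then an integer of sign $(-1)^{p-1}$, given by \eqref{E:product} with $c_k=k$.
\end{corollary}

\begin{proof}
Differentiating the generating function gives \eqref{E:hyp} with $R_n=p_n/\ep_n$ and $c_n=n$. Now apply Theorem \ref{T:exact}.
\end{proof}

\begin{remark}
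A partition in $\cC_p(\la)$ dominates $\la$, and $\cC_s(\la)=\{\la\}$. So Theorem \ref{T:exact} contains \cite[Theorem 3.1]{CJ}. The case $s=2$ is \cite[Lemma 3.5]{CJ}. For $\la=(1^s)$ we have $T.q_\la=R_s$, and Corollary \ref{C:newton} becomes the Girard--Waring formula. An example with three rows is
\begin{align*}
T.q_{(2,2,2)}={}&c_6q_6+(2c_5-c_1)q_{(5,1)}+(c_4-c_1)q_{(4,1,1)}\\
&-(c_4+c_2)q_{(4,2)}-c_3q_{(3,3)}-(c_3+c_2-2c_1)q_{(3,2,1)}+c_2q_{(2,2,2)}.
\end{align*}
\end{remark}

The proof rests on the following identity, which does not require \eqref{E:hyp}.

\begin{lemma}\label{L:telescope}
For arbitrary $R_n,q_n\in\mathcal A$, with $q_n=0$ for $n<0$, put $C_n=\sum_{i\ge1}R_iq_{n-i}$. Then
\[
T.q_\la=\sum_{g=1}^s(-1)^{g-1}\sum_\al C_{\al_g}\prod_{j\ne g}q_{\al_j},
\]
where $\al\in\N^s$ satisfies $|\al|=|\la|$, $\al_j\ge\la_j$ for $j<g$, and $\al_j<\la_j$ for $j>g$.
\end{lemma}

\begin{proof}
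Insert the definition of $C_{\al_g}$, and let $\beta$ be $\al$ with $\al_g$ replaced by $\al_g-i$. The right side becomes
\[
\sum_{\beta\in\N^s,\ |\beta|<|\la|}R_{|\la|-|\beta|}\,q_\beta\sum_{g=1}^s(-1)^{g-1}y_1\cdots y_{g-1}\,x_{g+1}\cdots x_s,
\]
where $x_j$ is the indicator of $\beta_j<\la_j$ and $y_j=1-x_j$. Multiply the $g$th term of the inner sum by $x_g+y_g=1$. The sum then telescopes to $x_1\cdots x_s+(-1)^{s-1}y_1\cdots y_s$. The last product is zero because $|\beta|<|\la|$. What remains is \eqref{E:T}, with $i_j=\la_j-\beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exact}]
By \eqref{E:hyp} we have $C_n=c_nq_n$ for all $n\ge0$. A sequence $\al$ in the $g$th sum of Lemma \ref{L:telescope} lies in $\cC_g(\la)$ if $\al_g\ge\la_g$. Otherwise it lies in $\cC_{g-1}(\la)$, and then $g\ge2$ because $|\al|=|\la|$. Collecting the terms from $g=p$ and $g=p+1$ gives \eqref{E:exact}.

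Let $\al\in\cC_p(\la)$ and $\mu=[\al]$. For $j\le p$ the entries $\al_1,\dots,\al_j$ are at least $\la_j$, so $\mu_j\ge\la_j$. For $j>p$ the entries $\al_j,\dots,\al_s$ are less than $\la_j$, so $\mu_j<\la_j$. Thus $\mu\in\cC_p(\la)$, which proves (1). Since $\al_p\ge\la_p>\al_{p+1}$ on $\cC_p(\la)$, and $\al=\mu$ contributes to $c_{\la\mu}$, we also obtain (3).

For (2), fix $k$ and write $g=g(k)$, $\nu=\nu(k)$. A part $k\ge\la_p$ cannot occupy position $p+1$, and a part $k<\la_p$ cannot occupy position $p$. So the coefficient of $c_k$ is $(-1)^{g-1}$ times the number of arrangements of $\nu$ in the positions $j\ne g$ with $\al_j\ge\la_j$ for $j<g$ and $\al_j<\la_j$ for $j>g$. These two groups of positions draw on disjoint sets of entries, namely those at least $\la_g$ and those less than $\la_g$.

Regard the entries of $\nu$ as distinguishable. Filling the positions $1,\dots,g-1$ in this order, we have $\nu'_{\la_j}-(j-1)$ choices at position $j$. Filling $s,s-1,\dots,g+1$ in this order, we have $(s-1-\nu'_{\la_j})-(s-j)=j-1-\nu'_{\la_j}$ choices. In either list the first number is nonnegative and the numbers drop by at most one at each step. A negative number is therefore preceded by a zero, and the product is the correct count in all cases. Dividing by $\prod_im_i(\nu)!$ and distributing the sign over the first $g-1$ factors gives \eqref{E:product}.
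\end{proof}

\section{Newton's formula of higher rank}

We keep the hypothesis \eqref{E:hyp}, set $R_0=1$, and fix a parameter $a$. Put $R(w)=\sum_nR_nw^n$ and $Q(w)=\sum_nq_nw^n$, so that
\begin{equation}\label{E:RQ}
R(w)Q(w)=\sum_{n\ge0}(1+c_n)q_nw^n .
\end{equation}
Let $P_\ka(w_1,\dots,w_s;a)=\sum_{i\in\N^s}k_{\ka,i}(a)w^i$ be the Hall--Littlewood polynomials \cite[III.2]{M}. They form a $\mathbb Z[a]$-basis of the symmetric polynomials and are stable under setting a variable to zero. Hence there are elements $R^\ka\in\mathcal A$, independent of $s$, with
\begin{equation}\label{E:Rkappa}
R(w_1)\cdots R(w_s)=\sum_{l(\ka)\le s}R^\ka P_\ka(w_1,\dots,w_s;a).
\end{equation}
For instance $R^{(n)}=R_n$. For a partition $\la$ with at most $s$ parts and $0\le r\le s$, define the Newton sum of rank $r$ by
\begin{equation}\label{E:Tr}
T_r.q_\la=\sum_{l(\ka)\le r}\binom{s-l(\ka)}{r-l(\ka)}_{\!a}R^\ka\sum_{i\in\N^s}k_{\ka,i}(a)\,q_{\la_1-i_1}\cdots q_{\la_s-i_s},
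\end{equation}
where $\binom{n}{m}_a$ is the Gaussian binomial coefficient. For $n\ge1$ and $|i|=n$ we have $k_{(n),i}=(1-a)^{\#\{j:\,i_j>0\}-1}$ by \cite[III (2.10)]{M}. So rank one is built from the sums \eqref{E:T}:
\begin{equation}\label{E:T1}
T_1.q_\la=\frac{1-a^s}{1-a}\,q_\la+\sum_{\emptyset\ne J\subset[1,l(\la)]}(1-a)^{|J|-1}\Bigl(\prod_{j\notin J}q_{\la_j}\Bigr)T.q_{\la_J},
\end{equation}
where $\la_J$ consists of the parts of $\la$ indexed by $J$.

Let $\mathbf e_1,\dots,\mathbf e_s$ be the standard basis of $\mathbb Z^s$, and let $I\subset[1,s]$. An \emph{$I$-flow} for $\delta\in\mathbb Z^s$ is a family of numbers $\theta_{ij}\in\N$, indexed by the pairs $i<j$ with exactly one member in $I$, such that $\sum\theta_{ij}(\mathbf e_i-\mathbf e_j)=\delta$. Put
\[
u(0)=a,\quad v(0)=1,\qquad u(n)=a-1,\quad v(n)=1-a\quad(n\ge1).
\]
The weight of a flow is the product of $v(\theta_{ij})$ over the pairs with $i\in I$ and of $u(\theta_{ij})$ over the pairs with $j\in I$. Let $V_I(\delta)\in\mathbb Z[a]$ be the total weight of the finitely many $I$-flows for $\delta$. Finally, call a pair $\mu\ge\la$ \emph{separated} if $\mu_j-\mu_{j+1}>\sigma_j$ for $1\le j<s$.

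\begin{theorem}\label{T:higher}
We have $T_r.q_\la=\sum_\mu c^{(r)}_{\la\mu}q_\mu$, where $\mu$ runs over the partitions of $|\la|$ with at most $s$ parts and
\begin{equation}\label{E:higher}
c^{(r)}_{\la\mu}=\sum_{|I|=r}\ \sum_{\al\in\N^s,\ [\al]=\mu}V_I(\al-\la)\prod_{i\in I}(1+c_{\al_i}).
\end{equation}
Regard $c^{(r)}_{\la\mu}$ as a polynomial in $a,c_1,c_2,\dots$.

(1) It vanishes unless $d(\la,\mu)\le\min(r,s-r)$. The diagonal coefficient is
\[
c^{(r)}_{\la\la}=\sum_{i_1<\dots<i_r}\ \prod_{n=1}^ra^{i_n-n}(1+c_{\la_{i_n}}).
\]

(2) Each of its monomials has degree at least $d(\la,\mu)$ in $c_1,c_2,\dots$.

(3) Suppose $d(\la,\mu)\le\min(r,s-r)$. If $\min(r,s-r)\le1$, or if the pair is separated, then $c^{(r)}_{\la\mu}\ne0$. This remains true after the substitution $c_n=b^n-1$, with $b$ an indeterminate.
\end{theorem}

We need one lemma on flows.

\begin{lemma}\label{L:flow}
Let $\la,\mu$ be partitions of the same weight with at most $s$ parts. If $[\al]=\mu$ and $V_I(\al-\la)\ne0$, then all partial sums of $\al-\la$ are nonnegative, $\mu\ge\la$, and $I$ is feasible. Conversely, if $\mu\ge\la$ and $I$ is feasible, then $V_I(\mu-\la)\ne0$.
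\end{lemma}

\begin{proof}
Take an $I$-flow for $\al-\la$, a run $(k,l]$ of $I$, and a set $K$ with $[1,k]\subset K\subset[1,l]$. A pair $i<j$ with $j\in K$ and $i\notin K$ lies inside the run, so it carries no flow. Hence $\sum_K(\al_j-\la_j)\ge0$. This applies to every initial interval $K$, which gives $\mu\ge\la$. By Lemma \ref{L:sort} the run is admissible.

Conversely, let $I$ be feasible. On each run $B=(k,l]$, the first inequality in \eqref{E:adm2} lets us choose integers $x_j\ge(\la_j-\mu_j)_+$ with $\sum_Bx_j=\sigma_k$. The numbers $y_j=x_j+\mu_j-\la_j$ are nonnegative and satisfy $\sum_By_j=\sigma_l$. For consecutive runs $B,B'$ we may therefore choose a matrix $(\theta_{ij})_{i\in B,j\in B'}$ over $\N$ with row sums $y_i$ and column sums $x_j$. Put $\theta_{ij}=0$ for all other pairs. As $\sigma_0=\sigma_s=0$, this is an $I$-flow for $\mu-\la$. For real $a<0$ we have $u<0<v$ on $\N$, so the weights of all $I$-flows are nonzero and have the same sign. Thus $V_I(\mu-\la)\ne0$.
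\end{proof}

\begin{proof}[Proof of Theorem \ref{T:higher}]
We may take $a$, the $c_n$ and the $q_n$ ($n\ge1$) to be indeterminates, since \eqref{E:hyp} then defines the $R_n$ and the general case follows by specialization. Put
\[
A_I=\prod_{i\in I,\ j\notin I}\frac{w_i-aw_j}{w_i-w_j}.
\]
By \cite[III (2.1)]{M}, with $[m]!=\prod_{n\le m}(1-a^n)/(1-a)$,
\[
\Bigl(\prod_{i\ge0}[m_i(\ka)]!\Bigr)P_\ka(w_1,\dots,w_s;a)=\sum_{\pi\in S_s}\pi\Bigl(w^\ka\prod_{i<j}\frac{w_i-aw_j}{w_i-w_j}\Bigr).
\]
Let $l=l(\ka)\le r$, and sum first over $S_r\times S_{s-r}$. This gives the same expression for $P_\ka$ in $r$ variables and for $P_\emptyset=1$ in $s-r$ variables. The multiplicities of zero are $s-l$, $r-l$ and $s-r$ respectively, so
\[
\sum_{|I|=r}A_I\,P_\ka\bigl((w_i)_{i\in I};a\bigr)=\binom{s-l}{r-l}_{\!a}P_\ka(w_1,\dots,w_s;a).
\]
Together with \eqref{E:Rkappa} and \eqref{E:RQ}, this shows that $T_r.q_\la$ is the coefficient of $w^\la$ in
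\[
\sum_{|I|=r}A_I\prod_{i\in I}R(w_i)\prod_{j=1}^sQ(w_j)=\sum_{|I|=r}\sum_{\al\in\N^s}A_I\,w^\al q_\al\prod_{i\in I}(1+c_{\al_i}).
\]
Expand each $A_I$ in nonnegative powers of the $w_j/w_i$ with $i<j$. The factor belonging to such a pair is $\sum_nv(n)(w_j/w_i)^n$ if $i\in I$, and $\sum_nu(n)(w_j/w_i)^n$ if $j\in I$. Hence $A_I=\sum_\delta V_I(\delta)w^{-\delta}$, and \eqref{E:higher} follows.

(1) The vanishing follows from Lemmas \ref{L:flow} and \ref{L:feasible}. If $\mu=\la$, then only $\al=\la$ and the zero flow contribute. For $I=\{i_1<\dots<i_r\}$ this flow has weight $\prod_na^{i_n-n}$.

(2) For $J\subset[1,s]$ put $G_J=\sum_{I\supset J,\,|I|=r}A_I$. Expanding the product in \eqref{E:higher}, we find that $c^{(r)}_{\la\mu}$ is the sum over $J$ and $\al$ of $\prod_{j\in J}c_{\al_j}$ times the coefficient of $w^{\la-\al}$ in $G_J$. By Lemma \ref{L:cover} it is enough to show that $J$ is a cover whenever this coefficient is nonzero.

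Let $\Delta$ be the product of $w_i-w_j$ over the pairs $i<j$ with exactly one member in $J$. The function $\Delta G_J$ is symmetric in the variables outside $J$, and its product with their Vandermonde determinant is a polynomial. So $\Delta G_J$ is itself a polynomial. Let $(k,l]$ be disjoint from $J$, let $[1,k]\subset K\subset[1,l]$, and write $\deg_K$ for the total degree in the variables indexed by $K$. Every $A_I$ has $\deg_KA_I=0$, whence $\deg_K(\Delta G_J)\le\deg_K\Delta$. For each factor $w_i-w_j$ of $\Delta$, the condition $j\in K$ implies $i\in K$. Therefore every monomial in the expansion of $\Delta^{-1}$ has degree at most $-\deg_K\Delta$. It follows that every monomial of $G_J$ has $\deg_K\le0$, that is, $\sum_K(\al_j-\la_j)\ge0$. By Lemma \ref{L:sort}, $(k,l]$ is admissible.

(3) Put $c_n=b^n-1$. The diagonal coefficient is nonzero by (1), so let $\mu\ne\la$.

Suppose first that the pair is separated, so that the entries of $\mu$ are distinct. If $\al\ne\mu$ is a rearrangement of $\mu$ and $j$ is the first place where they differ, then
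\[
\sum_{i\le j}(\al_i-\la_i)\le\sigma_j-(\mu_j-\mu_{j+1})<0 .
\]
By Lemma \ref{L:flow} such an $\al$ does not contribute. So $c^{(r)}_{\la\mu}$ is the sum of $V_I(\mu-\la)\,b^{\sum_{i\in I}\mu_i}$ over the feasible $I$ of size $r$, and each term is nonzero. Now
\[
\sum_{i\in I}\mu_i=r\mu_s+\sum_{j<s}|I\cap[1,j]|\,(\mu_j-\mu_{j+1}).
\]
Hence the set $I_0$ of Lemma \ref{L:feasible} is the only one giving the highest power of $b$, and $c^{(r)}_{\la\mu}\ne0$.

Next let $r=1$, so that $\la\to\mu$. Delete common parts from $\la$ and $\mu$ until none is left, obtaining $\bar\la$ and $\bar\mu$. A set $J$ can contribute to $q_\mu$ in \eqref{E:T1} only if $\la_J$ contains all the parts of $\bar\la$. Therefore
\begin{equation}\label{E:lowest}
c^{(1)}_{\la\mu}\equiv(1-a)^{l(\bar\la)-1}\prod_{k\ge1}\binom{m_k(\la)}{m_k(\bar\la)}\;c_{\bar\la\bar\mu}\pmod{(1-a)^{l(\bar\la)}}.
\end{equation}
Lemma \ref{L:union} gives $\bar\la\to\bar\mu$. Also $\bar\mu_j\ne\bar\la_j$ for $j\le l(\bar\la)$, so $\bar\mu\in\cC_p(\bar\la)$ for some $p$. By Theorem \ref{T:exact}(3), $c_{\bar\la\bar\mu}$ is nonzero at $b=2$.

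Finally, replacing $I$ by its complement gives
\[
c^{(s-r)}_{\la\mu}(a,b)=a^{r(s-r)}b^{|\la|}\,c^{(r)}_{\la\mu}(a^{-1},b^{-1}),
\]
which reduces the case $r=s-1$ to $r=1$.
\end{proof}

\section{Macdonald operators}

Let $a,b$ be indeterminates and $\ep_n=(b^n-1)/(1-a^n)$. Up to a rescaling of the power sums, the operator $X_0$ of \cite[Theorem 4.4]{CJ} is the coefficient of $z^0$ in
\[
\exp\Bigl(\sum_{n\ge1}\frac{1-a^n}{n}\,p_nz^n\Bigr)\exp\Bigl(\sum_{n\ge1}(b^n-1)z^{-n}\frac{\partial}{\partial p_n}\Bigr).
\]
Its eigenvectors are the Macdonald functions with $q=b$ and $t=a^{-1}$. Extend $u$ and $v$ by zero to the negative integers.

\begin{theorem}\label{T:X0}
For a partition $\la$ of length $s$,
\[
X_0.q^\ep_\la=a^sq^\ep_\la+(1-a)\sum_{g=1}^s\ \sum_{\al\in\N^s,\ |\al|=|\la|}b^{\al_g}\prod_{j<g}u(\al_j-\la_j)\prod_{j>g}v(\la_j-\al_j)\;q^\ep_\al .
\]
The coefficient of $q^\ep_\mu$ is nonzero if and only if $\mu$ crosses $\la$ once. If in addition $\mu\ne\la$, its order of vanishing at $a=1$ is the number of parts of $\la$ that remain after the parts common to $\la$ and $\mu$ are deleted.
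\end{theorem}

\begin{proof}
Let $\sum_nR_nz^n$ be the first exponential above. By \cite[Lemma 4.3 and the proof of Theorem 4.4]{CJ}, the relation \eqref{E:hyp} holds with $q_n=q_n^\ep$ and $c_n=b^n-1$, and
\[
X_0.q^\ep_\la=\sum_{i\in\N^s}(1-a)^{\#\{j:\,i_j>0\}}R_{|i|}\,q^\ep_{\la-i}.
\]
By \eqref{E:T1} this equals $a^sq^\ep_\la+(1-a)T_1.q^\ep_\la$. For $I=\{g\}$ there is at most one $I$-flow for a given vector, so \eqref{E:higher} is the stated formula. The support is given by Theorem \ref{T:higher}(1) and (3), and the order of vanishing by \eqref{E:lowest}.
\end{proof}

The higher identities apply in the same way to Macdonald's commuting operators \cite[VI.3]{M}
\[
D_N^r=t^{\binom r2}\sum_{|I|=r}\ \prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}\prod_{i\in I}T_{q,x_i},
\]
where $I\subset[1,N]$ and $T_{q,x_i}$ replaces $x_i$ by $qx_i$.

\begin{theorem}\label{T:Dr}
Let $\mu\ge\la$ have at most $N$ parts, and let $E\in\mathbb Z[q,t]$ be the coefficient of $m_\la$ in $D_N^rm_\mu$. Then $E$ is divisible by $(1-q)^{d(\la,\mu)}$, and $E=0$ unless
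\begin{equation}\label{E:criterion}
d(\la,\mu)\le\min(r,N-r).
\end{equation}
Conversely, \eqref{E:criterion} implies $E\ne0$ if $\min(r,N-r)\le1$, and also for every $r$ if the pair is separated.
\end{theorem}

\begin{proof}
Take $s=N$, $a=t^{-1}$ and $c_n=q^n-1$. Then
\[
D_N^rm_\mu=t^{\binom r2+r(N-r)}\sum_{|I|=r}\sum_{[\al]=\mu}A_I(x)\,x^\al\prod_{i\in I}q^{\al_i}.
\]
Extracting the coefficient of $x^\la$ as before gives $E=t^{\binom r2+r(N-r)}c^{(r)}_{\la\mu}$. Every $c_n$ is divisible by $1-q$, so all the assertions follow from Theorem \ref{T:higher}.
\end{proof}

\begin{remark}
By Lemma \ref{L:cover}, $d(\la,\mu)$ depends only on the vector $\mu-\la$. Adding a large multiple of $(N-1,\dots,1,0)$ to both partitions keeps this vector and makes the pair separated. Hence \eqref{E:criterion} is the best possible necessary condition that depends only on $\mu-\la$. For $2\le r\le N-2$ and a pair that is not separated, several rearrangements $\al$ may contribute to \eqref{E:higher}. We do not know whether their contributions can cancel completely.
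\end{remark}

\subsection{Example: four and six variables}

Let $N=4$, $\la=(3,3,1,1)$ and $\mu=(4,2,2,0)$. Then $\mu>\la$ and $d(\la,\mu)=2$, so $m_\la$ occurs in neither $D_4^1m_\mu$ nor $D_4^3m_\mu$. For $r=2$ only $\al=\mu$ contributes to \eqref{E:higher}. The feasible sets are $\{1,3\}$, $\{1,4\}$, $\{2,3\}$ and $\{2,4\}$, each with a single flow, and
\[
c^{(2)}_{\la\mu}=a(1-a)^2(c_4-c_2)c_2 .
\]
The coefficient of $m_\la$ in $D_4^2m_\mu$ is therefore $q^2t^2(1-t)^2(1-q^2)^2$.

In general $d(\la,\mu)$ depends on the sizes of the differences $\mu_j-\la_j$, and not only on their signs. Let $N=6$ and $\mu=(15,12,9,6,3,0)$. For $\la=(14,13,8,7,2,1)$ we have $\mu-\la=(1,-1,1,-1,1,-1)$. The intervals $[1,2]$, $[3,4]$ and $[5,6]$ are not admissible, and $d(\la,\mu)=3$. For $\la=(13,13,8,7,2,2)$ we have $\mu-\la=(2,-1,1,-1,1,-2)$. Now $\{1,5\}$ is a cover, and $d(\la,\mu)=2$. Both pairs are separated. So $m_\la$ occurs in $D_6^rm_\mu$ exactly for $r=3$ in the first case, and exactly for $r=2,3,4$ in the second.

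\end{document}
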